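\documentclass[leqno,11pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\one}{\mathbf 1}
\newcommand{\cC}{\mathcal C}
\newcommand{\cK}{\mathcal K}
\newcommand{\cP}{\mathcal P}
\newcommand{\pf}{\noindent{\bf Proof} --- \hspace{2mm}}
\newcommand{\eop}{$\;\;\Box$\medskip}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Remark}[Theorem]{Remark}
\title{Longest Increasing Subsequences for Discontinuous and Unbounded Densities and Hamilton-Jacobi Inequalities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent{\bf Abstract.}

\noindent
We study the length $L_n$ of the longest increasing subsequence among $n$ independent points of the unit square with density $\rho$. If $\rho$ or $\sqrt\rho$ has bounded variation, then almost surely
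\[
\frac{L_n}{\sqrt n}\to 2\max_\gamma\int_0^1\sqrt{\rho^+(\gamma(t))\,\gamma_1'(t)\,\gamma_2'(t)}\,dt ,
\]
where $\gamma$ ranges over increasing curves and $\rho^+$ is the approximate upper limit of $\rho$. Neither continuity nor boundedness is assumed. Bounded variation is the exact threshold: every weaker modulus of continuity in $L^1$ is satisfied by a density, taking two positive values, for which $L_n/\sqrt n$ has no limit.

For densities which diverge along an increasing curve, or in a thin cusp, $L_n$ grows faster than $\sqrt n$, and we prove the corresponding laws of large numbers.

\vspace{5mm}
\noindent{\bf Key words.} Longest increasing subsequence, discontinuous Lagrangians, functions of bounded variation, Hamilton-Jacobi inequalities.

\vspace{5mm}
\noindent{\bf AMS-MOS subject classification:} 60F15 (primary), 60C05, 49L20, 26B30 (secondary).

\section{Introduction}

Consider independent points $X_1,X_2,\dots$ of $Q=[0,1]^2$ with a common density $\rho$. A finite set of points is a chain if it can be listed so that both coordinates increase. Let $L_n$ be the size of the largest chain in $\{X_1,\dots,X_n\}$. For $\rho=1$ we have $L_n/\sqrt n\to2$, by \cite[Hammersley]{H}, \cite[Logan and Shepp]{LS} and \cite[Vershik and Kerov]{VK}. When $\rho$ is of class $C^1$ and bounded away from zero, it was proved in \cite[Deuschel and Zeitouni]{DZ} that
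\begin{equation}\label{DZ}
\frac{L_n}{\sqrt n}\to 2\sup_{\gamma\in\cC}\int_0^1\sqrt{\rho(\gamma(t))\,\gamma_1'(t)\,\gamma_2'(t)}\,dt ,
\end{equation}
where $\cC$ is the set of increasing curves from $(0,0)$ to $(1,1)$.

The right hand side of (\ref{DZ}) depends on the values of $\rho$ on null sets, while the law of $L_n$ does not. For a discontinuous density one must therefore find the correct representative of $\rho$, and it is not clear that a limit exists at all.

Formula (\ref{DZ}) was extended in \cite[Calder, Esedo\=glu and Hero]{CEH} to densities which are continuous on the closure of a Lipschitz domain and vanish elsewhere. That paper also relates it to a Hamilton-Jacobi equation. Lattice models whose rates jump across a locally finite family of curves were treated in \cite[Calder]{Ca} and \cite[Ciech and Georgiou]{CG}. Arbitrary densities are allowed in \cite[Sj\"ostrand]{Sj}, but the object studied there is a union of about $r\sqrt n$ monotone subsequences, with $r>0$, and not a single one.

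We prove (Theorem~\ref{main}) that (\ref{DZ}) holds almost surely, with $\rho$ replaced by its approximate upper limit
\begin{equation}\label{aplim}
\rho^+(x)=\inf\{a:\ \mbox{the set }\{\rho>a\}\mbox{ has density $0$ at }x\},
\end{equation}
whenever $\rho$ or $\sqrt\rho$ has bounded variation. Such a density may be unbounded in every open set and may have a dense set of jumps. The theorem applies to a somewhat larger class, which contains the planar densities of \cite{DZ} and \cite{CEH} and all power singularities $|x-p|^\alpha$, $\alpha>-2$. It also shows that longest chains concentrate near the maximizing curves.

Under the same assumption, the length of the longest chain below a point $x$, divided by $\sqrt n$, converges uniformly in $x$. The limit is the smallest non negative, continuous, nondecreasing function which satisfies
\[
\partial_1U\,\partial_2U\ge\rho\quad\mbox{a.e. in }Q
\]
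(Theorem~\ref{HJ}).

Bounded variation means that $\|\rho(\cdot+h)-\rho\|_{L^1}=O(|h|)$. We show (Theorem~\ref{counter}) that, if $|h|$ is replaced by any $\omega(|h|)$ with $\omega(r)/r\to\infty$, then $L_n/\sqrt n$ may fail to converge, even for a density with only two values, both positive. This identifies exactly the moduli of continuity in $L^1$ which imply the law of large numbers (Corollary~\ref{iff}). The reason for the failure is that a fine pattern acts through the mean of $\rho$ when its period is much smaller than $n^{-1/2}$, and through the mean of $\sqrt\rho$ when its period is much larger.

Recently three kinds of divergent densities were studied in \cite[Dubach]{Du}, where the order of $\E L_n$ is found up to logarithmic factors. The first kind is the power singularity at a point mentioned above. The other two are
\[
\rho\asymp|x_1-x_2|^\alpha\quad(-1<\alpha<0),\qquad
\rho\asymp d^{-b}e^{-c|x_1-x_2|d^{-b}}\quad(b>2),
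\]
where $d$ is the distance to an endpoint of the diagonal. They change the order of growth, and laws of large numbers for them are mentioned as open in \cite[Bates and Sen]{BS}. We prove these laws in Theorems~\ref{curve} and~\ref{cusp}. The limits are expressed through the time constant of a cell problem, for which we have no closed formula.

\section{Preliminaries}

We parametrize increasing curves by $t=(x_1+x_2)/2$. Thus $\cC$ is the set of maps $\gamma\colon[0,1]\to Q$ with nondecreasing components and $\gamma_1(t)+\gamma_2(t)=2t$. It is compact for the distance $\max_{t,i}|\gamma_i(t)-\tilde\gamma_i(t)|$, and every chain in $Q$ lies on some $\gamma\in\cC$. For a Borel function $f\ge0$ we set
\[
I(f,\gamma)=\int_0^1f(\gamma)\sqrt{\gamma_1'\gamma_2'}\,dt,\qquad
J(f)=\sup_{\gamma\in\cC}I(f^+,\gamma),
\]
with $f^+$ defined as in (\ref{aplim}). Note that $(f+g)^+\le f^++g^+$, and that $g^+\le g$ if $g$ is upper semicontinuous. Rectangles are always parallel to the axes, and $R(x,y)$ is the closed rectangle with lower left corner $x$ and upper right corner $y$. The letter $C$ denotes a constant which may change from line to line.

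For an integrable $\sigma\ge0$ on $\R^2$, let $\ell(\sigma)$ be the expected size of the largest chain in a Poisson process of intensity $\sigma$. By superposition of independent processes,
\begin{equation}\label{sub}
\sigma\le\sum_i\sigma_i\ \Longrightarrow\ \ell(\sigma)\le\sum_i\ell(\sigma_i),
\qquad |\ell(\sigma)-\ell(\tilde\sigma)|\le\|\sigma-\tilde\sigma\|_{L^1}.
\end{equation}
If each rectangle $R_{i+1}$ lies above and to the right of $R_i$, then
\begin{equation}\label{super}
\ell(\sigma)\ge\sum_i\ell(\sigma\one_{R_i}).
\end{equation}
Put $\lambda(a)=\ell(a\one_Q)$. For every rectangle $R$,
\begin{equation}\label{ulam}
\ell(a\one_R)=\lambda(a|R|),\qquad \lim_{a\to\infty}\frac{\lambda(a)}{\sqrt a}=2,\qquad\lambda(a)\le2\sqrt a .
\end{equation}
The limit is the theorem of \cite{LS,VK}. The last inequality follows from it, because $\lambda(j^2a)\ge j\lambda(a)$ by (\ref{super}).

More generally, let $\cP$ be a measurable family of chains which contains all subsets of its members. Let $Z_n$ be the size of the largest member of $\cP$ in $\{X_1,\dots,X_n\}$, and let $\ell_\cP(\sigma)$ be the mean of the analogous variable $Z$ for a Poisson process. Then (\ref{sub}) holds for $\ell_\cP$ too. We shall use two known estimates:
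\begin{equation}\label{conc}
\mathbb P(|Z_n-\E Z_n|\ge s)\le2\exp\Big(-\frac{s^2}{2\E Z_n+s}\Big),\qquad \mathrm{Var}\,Z\le\E Z .
\end{equation}
The first is the concentration inequality for configuration functions \cite[Section 3.3 and Theorem 6.12]{BLM}. The second follows from the Poincar\'e inequality \cite[Theorem 18.7]{LP} and the Mecke formula, since at most $Z$ points change $Z$ when they are removed, and they change it by one.

\begin{Lemma}\label{transfer}
If $\ell_\cP(n\rho)=O(n^a)$ for some $a>0$, then $n^{-a}(Z_n-\ell_\cP(n\rho))\to0$ almost surely and in $L^1$.
\end{Lemma}

\pf The sequence $\E Z_n$ is nondecreasing. By taking a random subsample we see that $\E Z_n/n$ is nonincreasing. Hence $|\E Z_m-\E Z_n|\le|m/n-1|\,\E Z_n$ for all $m$. Averaging over a Poisson variable $m$ of mean $n$ gives $|\ell_\cP(n\rho)-\E Z_n|\le n^{-1/2}\E Z_n$. The conclusion follows from (\ref{conc}) and the Borel-Cantelli lemma. \eop

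Let $BV_Q$ be the set of non negative functions of $BV(\R^2)$ which vanish outside $Q$, and put $\|k\|=|Dk|(\R^2)$. We write $P(E)=|D\one_E|(\R^2)$. The following facts can be found in \cite[Chapter 5]{EG}.
\begin{description}
\item[\rm(a)] $\|k\|=\int_0^\infty P(\{k>s\})\,ds$.
\item[\rm(b)] $\min\{|E\cap B|,|B\setminus E|\}^{1/2}\le C\,|D\one_E|(B)$ for every open disc $B$.
\item[\rm(c)] If $P(E)<\infty$, then $E$ has density $1/2$ at $|D\one_E|$-almost every point.
\item[\rm(d)] If $f\in BV_Q$, then for $\mathcal H^1$-almost every $x$ the value $f^+(x)$ is finite and there is a half-plane $\Pi$, with $x\in\partial\Pi$, such that $\int_{B(x,r)\cap\Pi}|f-f^+(x)|^2=o(r^2)$.
\end{description}
Let $D=\{(\pm1,0),(0,\pm1)\}$. Some $e\in D$ has scalar product at least $1/\sqrt2$ with the inner normal of $\Pi$, and then $B(x+4he,2h)\subset\Pi$. Every $\gamma\in\cC$ is bi-Lipschitz. So (d) shows that for almost every $t$ there is $e\in D$ such that
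\begin{equation}\label{trace}
\lim_{h\to0+}\frac1{h^2}\int_{B(\gamma(t)+4he,2h)}|f-f^+(\gamma(t))|^2=0 .
\end{equation}
The direction $e$ depends on $t$. The next lemma allows us to use one direction at a time.

\begin{Lemma}\label{switch}
Let $F_e\ge0$, $e\in D$, be measurable on $[0,\tau]$. Suppose that $\Phi(a,c)\ge\Phi(a,b)+\Phi(b,c)$ and $\Phi(a,b)\ge\int_a^bF_e$ for all $0\le a<b<c\le\tau$ and all $e$, the second inequality holding also for $b=\tau$. Then $\Phi(0,\tau)\ge\int_0^\tau\max_eF_e$.
\end{Lemma}

\pf We may assume that the $F_e$ are bounded. Divide $[0,\tau]$ into $m$ equal intervals, and let $F_e^m$ be the step function given by the averages of $F_e$ on them. Then $\Phi(0,\tau)\ge\int_0^\tau\max_eF_e^m$, and $F_e^m\to F_e$ almost everywhere. \eop

\section{The value function of the longest chain problem}

We say that a function $f\ge0$, vanishing outside $Q$, is {\em admissible} if
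\begin{equation}\label{adm}
\forall\,\varepsilon>0,\ \exists\,f_0,k\in BV_Q,\quad |f-f_0|\le k\ \mbox{ a.e.},\quad\|k\|<\varepsilon .
\end{equation}

\begin{Remark}\label{examples}{\rm
The function $f=\sqrt\rho$ is admissible in each of the following cases.
\begin{description}
\item[\rm(i)] $\sqrt\rho\in BV_Q$.
\item[\rm(ii)] $\rho\in BV_Q$. Take $f_0=\max\{\sqrt\rho,\delta\}\one_Q$ and $k=\delta\one_Q$.
\item[\rm(iii)] $\rho$ is a continuous function on $Q$ times the characteristic function of a set of finite perimeter. Approximate the square root of the continuous factor uniformly by Lipschitz functions, and take again $k=\delta\one_Q$.
\item[\rm(iv)] $\rho$ is continuous on $Q\setminus\{p\}$ and $\rho\le C|x-p|^\alpha$ with $-2<\alpha<0$. Argue as in (iii) outside $B(p,r)$, and add $C|x-p|^{\alpha/2}\one_{B(p,r)\cap Q}$ to $k$. The variation of this term is $O(r^{1+\alpha/2})$.
\end{description}}
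\end{Remark}

\begin{Proposition}\label{apriori}
There is an absolute constant $C$ such that $\ell(Nk^2)\le C\sqrt N\,\|k\|$ for all $k\in BV_Q$ and $N>0$.
\end{Proposition}

\pf It suffices to take $N=1$. We recall first the boxing argument of \cite[Gustin]{Gu}. Let $E$ be bounded with $P(E)<\infty$. Every point of density one is the centre of a disc $B$ with $|E\cap B|=|B|/2$. By (b) its radius is at most $C|D\one_E|(B)$. By Vitali's lemma, $E$ is covered, up to a null set, by squares whose sides have sum at most $CP(E)$. Hence $\ell(a^2\one_E)\le CaP(E)$, by (\ref{sub}) and (\ref{ulam}).

For each $j\in\mathbb Z$ choose $s_j\in\,]2^j,2^{j+1}[$ such that $E_j=\{k>s_j\}$ satisfies
\[
2^jP(E_j)\le\int_{2^j}^{2^{j+1}}P(\{k>s\})\,ds .
\]
Then $k^2\le\sum_j4^{j+2}\one_{E_j}$, and so $\ell(k^2)\le C\sum_j2^jP(E_j)\le C\|k\|$ by (a). \eop

\begin{Proposition}\label{lower}
If $f\in BV_Q$, then $\liminf_{N\to\infty}N^{-1/2}\ell(Nf^2)\ge2J(f)$. Consequently
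\begin{equation}\label{Jk}
J(k)\le C\|k\|\quad\mbox{for all }k\in BV_Q .
\end{equation}
\end{Proposition}

\pf Fix $\gamma\in\cC$ and $m>0$, and put $h=m/\sqrt N$. For $e\in D$ define
\[
R_{h,e}(t)=R(\gamma(t),\gamma(t+h))+4he,\qquad
F_e(t)=\liminf_{N\to\infty}\frac1m\,\ell(Nf^2\one_{R_{h,e}(t)})
\]
at the times $t\in\,]0,1[$ where $\gamma'(t)$ exists and has positive components. Put $F_e(t)=0$ at all other times. For $a<b$ let $R=R(\gamma(a),\gamma(b))$ and
\[
\Phi(a,b)=\liminf_{N\to\infty}N^{-1/2}\ell(Nf^2\one_R).
\]
This function is superadditive by (\ref{super}).

Apply (\ref{super}) to the rectangles $R_{h,e}(s),R_{h,e}(s+h),\dots$ and average over $s\in[a,a+h]$. We get
\[
N^{-1/2}\ell(Nf^2\one_R)\ge\frac1m\int_a^{b-h}\ell(Nf^2\one_{R\cap R_{h,e}(t)})\,dt .
\]
If $a<t<b$ and $\gamma'(t)$ has positive components, then $\gamma(t)$ is interior to $R$. In this case $R_{h,e}(t)\subset R$ for small $h$. Fatou's lemma gives $\Phi(a,b)\ge\int_a^bF_e$.

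Now $R_{h,e}(t)\subset B(\gamma(t)+4he,2h)$ up to a null set, and $N|R_{h,e}(t)|\to m^2\gamma_1'(t)\gamma_2'(t)$. By (\ref{trace}), (\ref{sub}) and (\ref{ulam}), for almost every $t$,
\[
\max_eF_e(t)\ge\frac1m\,\lambda\big(m^2f^+(\gamma(t))^2\gamma_1'(t)\gamma_2'(t)\big).
\]
We apply Lemma~\ref{switch} and let $m\to\infty$. By Fatou's lemma and (\ref{ulam}) we obtain $\Phi(0,1)\ge2I(f^+,\gamma)$. Finally, (\ref{Jk}) follows from Proposition~\ref{apriori}. \eop

For a nonempty closed set $\cK\subset\cC$, we write $\ell_\cK$ for $\ell_\cP$ when $\cP$ consists of the chains which lie on some curve of $\cK$. The following covering argument is a version, for upper semicontinuous functions, of the upper bounds in \cite{DZ,CEH}.

\begin{Proposition}\label{upper}
Let $g\ge0$ be bounded, upper semicontinuous, and zero outside $Q$. Then $I(g,\cdot)$ is upper semicontinuous on $\cC$, and
\[
\limsup_{N\to\infty}N^{-1/2}\ell_\cK(Ng^2)\le2\max_{\gamma\in\cK}I(g,\gamma).
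\]
\end{Proposition}

\pf Fix $\gamma\in\cC$ and $\varepsilon>0$. Let $R_i=R(\gamma(\frac{i-1}m),\gamma(\frac im))$ for $1\le i\le m$, let $R_i^\eta=R_i+[-\eta,\eta]^2$, and put
\[
S(m,\eta)=\sum_{i=1}^m|R_i^\eta|^{1/2}\max_{R_i^\eta}g .
\]
The number $S(m,0)$ is the integral of a step function bounded by $\max g$. The upper limit of this step function, as $m\to\infty$, is at most $g(\gamma)\sqrt{\gamma_1'\gamma_2'}$ almost everywhere. Moreover $S(m,\eta)\to S(m,0)$ as $\eta\to0+$. So we can fix $m$ and $\eta>0$ with $S(m,\eta)\le I(g,\gamma)+\varepsilon$.

Every $\tilde\gamma\in\cC$ at distance less than $\eta$ from $\gamma$ maps $[\frac{i-1}m,\frac im]$ into $R_i^\eta$. By the Cauchy-Schwarz inequality $I(g,\tilde\gamma)\le S(m,\eta)$, which proves upper semicontinuity. The set $W=\bigcup_iR_i^\eta$ contains all these curves, and by (\ref{sub}) and (\ref{ulam})
\[
\ell(Ng^2\one_W)\le2\sqrt N\,(I(g,\gamma)+\varepsilon).
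\]

By compactness, there are finitely many such sets $W_1,\dots,W_p$, associated with curves of $\cK$, such that each curve of $\cK$ lies in one of them. Let $Y_j$ be the size of the largest chain of the Poisson process in $W_j$. Put $\mu=2\sqrt N(\max_\cK I(g,\cdot)+\varepsilon)$. Then $\E Y_j\le\mu$, and (\ref{conc}) gives
\[
\ell_\cK(Ng^2)\le\E\max_jY_j\le\mu+\sum_j\E|Y_j-\E Y_j|\le\mu+p\sqrt\mu .
\]
Since $p$ does not depend on $N$, the proof is complete. \eop

To pass from $g$ to an admissible function we need an approximation lemma. It is a form of the quasi upper semicontinuity of functions of bounded variation (see \cite[Carriero, Dal Maso, Leaci and Pascali]{CDLP}). We include a proof.

\begin{Lemma}\label{approx}
Let $f$ be admissible and $\varepsilon>0$. There exist $g$ as in Proposition~\ref{upper} and $k\in BV_Q$, with $\|k\|<\varepsilon$, such that $f\le g+k$ almost everywhere and $g\le f^++k^+$ everywhere.
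\end{Lemma}

\pf {\bf Step 1.} Let $E\subset Q$ have finite perimeter and let $\eta>0$. We construct a closed set $F$, at every point of which $E$ has positive lower density, such that $E\setminus F$ is covered, up to a null set, by discs whose radii have sum at most $C\eta$.

We may assume $|E|>0$. Put $\nu=|D\one_E|$ and $d(x,r)=|E\cap B(x,r)|/(\pi r^2)$, where the discs are open. By (c) there is a nonempty compact set $K$ of points of density $1/2$ with $\nu(\R^2\setminus K)<\eta$. By (b) there is an absolute constant $\theta>0$ such that
\[
\nu(B(x,r))\le\theta r\ \Longrightarrow\ d(x,r)\notin[1/4,3/4].
\]
Let $G$ be the union of all discs $B(x,r)$ with $\nu(B(x,r)\setminus K)>\theta r$. It is open. By Vitali's lemma it is covered by discs whose radii have sum at most $5\eta/\theta$.

Let $x\notin G\cup K$ and $r(x)=\mathrm{dist}(x,K)$. On $]0,r(x)]$ the continuous function $d(x,\cdot)$ avoids $[1/4,3/4]$. So it is either always smaller than $1/4$ or always larger than $3/4$. Define
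\[
F=K\cup\{x\notin G\cup K:\ d(x,r(x))\ge3/4\}.
\]
This set is closed, and $E$ has lower density at least $1/2$ at each of its points. It contains every point outside $G$ at which $E$ has density one. This proves our claim.

\medskip
{\bf Step 2.} Let $f\in BV_Q$ and $\delta>0$. By (a) we can choose $M>0$ with $\|\max\{f-M,0\}\|<\delta$. We can also choose $0=s_0<s_1<\dots<s_p<s_{p+1}=M$, with gaps smaller than $\delta$, such that the sets $E_j=\{f>s_j\}$, $1\le j\le p$, have finite perimeter. Step 1 gives closed sets $F_j\subset Q$ and discs $B_i$, whose radii have sum less than $\delta/M$, which cover $\bigcup_j(E_j\setminus F_j)$ up to a null set. Put
\[
g=\max_js_j\one_{F_j},\qquad k=\max\{f-M,0\}+\delta\one_Q+M\sum_i\one_{B_i\cap Q}.
\]
Then $g$ is upper semicontinuous, $f\le g+k$ almost everywhere, and $\|k\|\le(5+2\pi)\delta$. Since $E_j$ has positive density on $F_j$, we also have $g\le f^+$.

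If $f$ is only admissible, we apply this construction to the function $f_0$ of (\ref{adm}) and add the two functions $k$. \eop

\begin{Proposition}\label{poisson}
Let $f$ be admissible. Then $I(f^+,\cdot)$ is bounded and upper semicontinuous on $\cC$, and
\begin{equation}\label{both}
\lim_{N\to\infty}\frac{\ell(Nf^2)}{\sqrt N}=2J(f),\qquad
\limsup_{N\to\infty}\frac{\ell_\cK(Nf^2)}{\sqrt N}\le2\max_{\gamma\in\cK}I(f^+,\gamma)
\end{equation}
for every nonempty closed $\cK\subset\cC$.
\end{Proposition}

\pf Let $0<\varepsilon<1$ and take $g,k$ from Lemma~\ref{approx}. Then $f^+\le g+k^+$ and $g\le f^++k^+$. By (\ref{Jk}),
\[
|I(f^+,\gamma)-I(g,\gamma)|\le C\varepsilon\quad\mbox{for all }\gamma\in\cC .
\]
So $I(f^+,\cdot)$ is a uniform limit of bounded upper semicontinuous functions. From $f^2\le(1+\varepsilon)g^2+(1+1/\varepsilon)k^2$, (\ref{sub}) and Proposition~\ref{apriori} we get
\[
\ell_\cK(Nf^2)\le\ell_\cK((1+\varepsilon)Ng^2)+C\sqrt{\varepsilon N}.
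\]
By Proposition~\ref{upper}, letting $\varepsilon\to0+$, we obtain the second part of (\ref{both}). For $\cK=\cC$ it gives the upper bound in the first part.

Next take $f_0,k$ from (\ref{adm}). In the same way $J(f)\le J(f_0)+C\varepsilon$ and
\[
\ell(Nf_0^2)\le\ell((1+\varepsilon)Nf^2)+C\sqrt{\varepsilon N}.
\]
The lower bound now follows from Proposition~\ref{lower} applied to $f_0$. \eop

\begin{Theorem}\label{main}
Assume that $\sqrt\rho$ is admissible, as it is when $\rho$ or $\sqrt\rho$ has bounded variation. Then, almost surely and in $L^1$,
\[
\lim_{n\to\infty}\frac{L_n}{\sqrt n}=2\max_{\gamma\in\cC}\int_0^1\sqrt{\rho^+(\gamma(t))\,\gamma_1'(t)\,\gamma_2'(t)}\,dt<\infty .
\]
Moreover, almost surely, for every $\delta>0$ and all large $n$, each curve of $\cC$ passing through a longest chain of $\{X_1,\dots,X_n\}$ is at distance less than $\delta$ from a maximizer.
\end{Theorem}

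\pf Put $f=\sqrt\rho$, so that $f^+=\sqrt{\rho^+}$. The first assertion follows from Proposition~\ref{poisson} and Lemma~\ref{transfer}.

Let $\cK$ be the set of curves at distance at least $\delta$ from all maximizers, and suppose that it is not empty. By upper semicontinuity $\max_\cK I(f^+,\cdot)<J(f)$. By (\ref{both}) and Lemma~\ref{transfer}, almost surely, for all large $n$, every curve of $\cK$ carries fewer than $L_n$ sample points. It remains to take $\delta=1,1/2,1/3,\dots$ \eop

\section{The Hamilton-Jacobi inequality}

In this section we let the endpoint vary. For $x\in Q$ let $L_n(x)$ be the size of the largest chain of $\{X_1,\dots,X_n\}$ contained in $R(0,x)$. For an admissible $f$ define
\begin{equation}\label{value}
U_f(x)=2\sup\Big\{\int_0^\tau f^+(\gamma)\sqrt{\gamma_1'\gamma_2'}\,dt:\ \gamma\in\cC,\ \gamma(\tau)=x\Big\}.
\end{equation}
A function on $Q$ is called nondecreasing if it is so in each variable. The use of inequalities holding almost everywhere, together with mollification, is familiar from the theory of measurable Hamiltonians (see \cite[Camilli and Siconolfi]{CS}).

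\begin{Theorem}\label{HJ}
Assume that $f=\sqrt\rho$ is admissible. Then $L_n(\cdot)/\sqrt n\to U_f$ uniformly on $Q$, almost surely. The function $U_f$ is the smallest non negative, continuous, nondecreasing function $u$ on $Q$ such that
\begin{equation}\label{ineq}
\partial_1u\,\partial_2u\ge\rho\quad\mbox{a.e. in }Q .
\end{equation}
\end{Theorem}

\pf {\bf Step 1.} The function $f\one_{R(0,x)}$ is admissible. Since $\gamma_1'\gamma_2'=0$ at almost every time when $\gamma$ lies on the boundary of a rectangle, we have $U_f(x)=2J(f\one_{R(0,x)})$. Proposition~\ref{poisson} and Lemma~\ref{transfer} give $L_n(x)/\sqrt n\to U_f(x)$ almost surely for each $x$.

By Lemma~\ref{approx}, $f\le M_\varepsilon+k$ for some constant $M_\varepsilon$ and some $k$ with $\|k\|<\varepsilon$. If $x\le y$ componentwise, then $R(0,y)\setminus R(0,x)$ is covered by two rectangles of area at most $|y-x|$. Hence, by (\ref{Jk}),
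\[
0\le U_f(y)-U_f(x)\le4M_\varepsilon|y-x|^{1/2}+C\varepsilon .
\]
So $U_f$ is continuous. As the functions $L_n(\cdot)$ are nondecreasing, the convergence is uniform.

\medskip
{\bf Step 2.} For a continuous nondecreasing $u$, the distributional derivatives are non negative measures, and their absolutely continuous parts are the pointwise partial derivatives. By the inequality between arithmetic and geometric means, (\ref{ineq}) is equivalent to
\begin{equation}\label{linear}
\xi\cdot Du\ge2\sqrt{\xi_1\xi_2}\,f\quad\mbox{as measures in $]0,1[^2$, for all }\xi_1,\xi_2\ge0 .
\end{equation}
Appending a segment to the curves in (\ref{value}), we get
\[
U_f(x+h\xi)-U_f(x)\ge2\sqrt{\xi_1\xi_2}\int_0^hf^+(x+s\xi)\,ds .
\]
Since $f^+=f$ almost everywhere, $U_f$ satisfies (\ref{linear}). Steps 1 and 2 show, for every admissible $f$, that $U_f$ is continuous and satisfies (\ref{linear}).

\medskip
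{\bf Step 3.} Let $u\ge0$ be continuous and nondecreasing and satisfy (\ref{linear}). Suppose first that $f\in BV_Q$. Extend $u$ to $\R^2$ by composing it with the projection onto $Q$. Then (\ref{linear}) holds in the whole plane. Let $\chi$ be a mollifier supported in the unit disc. For $e\in D$ put
\[
u_{h,e}(x)=\int u(x+4he+hy)\chi(y)\,dy,
\]
and define $f_{h,e}$ in the same way. For $\gamma\in\cC$, (\ref{linear}) gives
\[
\frac{d}{dt}u_{h,e}(\gamma(t))\ge2f_{h,e}(\gamma(t))\sqrt{\gamma_1'(t)\gamma_2'(t)}\quad\mbox{a.e.}
\]
Let $F_e(t)$ be the lower limit of the right hand side as $h\to0+$. By Fatou's lemma $u(\gamma(b))-u(\gamma(a))\ge\int_a^bF_e$. By (\ref{trace}), $\max_eF_e\ge2f^+(\gamma)\sqrt{\gamma_1'\gamma_2'}$ almost everywhere. Lemma~\ref{switch} now yields $u\ge U_f$.

In the general case take $f_0,k$ from (\ref{adm}). The function $u+U_k$ satisfies (\ref{linear}) with $f_0$ in place of $f$. Therefore $u+U_k\ge U_{f_0}\ge U_f-U_k$. Since $U_k\le C\varepsilon$ by (\ref{Jk}), we conclude that $u\ge U_f$. \eop

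\section{The case of a density of unbounded variation}

In this section densities are extended by zero outside $Q$.

\begin{Theorem}\label{counter}
Let $\omega(r)/r\to\infty$ as $r\to0+$. There is a density $\rho$, taking on $Q$ only two values, both positive, such that
\[
\|\rho(\cdot+h)-\rho\|_{L^1(\R^2)}\le\omega(|h|)\quad\mbox{for all small }h\ne0,
\]
and such that, almost surely, $\liminf_nL_n/\sqrt n<\limsup_nL_n/\sqrt n$.
\end{Theorem}

\pf {\bf Step 1.} We choose a pattern. Since $2\sqrt5>4.4$, by (\ref{ulam}) there is $m>0$ with $\lambda(5m^2)>4.4\,m$. For an integer $K$, define $\pi_K$ on $Q$ by $\pi_K(x)=9$ if the fractional part of $K(x_1+x_2)/4$ is at most $1/2$, and $\pi_K(x)=1$ otherwise. Then $\pi_K\to5$ weakly as $K\to\infty$. We claim that
\[
\liminf_{K\to\infty}\ell(m^2\pi_K)\ge\lambda(5m^2).
\]
Indeed, divide $Q$ into $p^2$ equal squares, and consider the longest sequence of occupied squares which is strictly increasing in both directions. Its length is at most the size of the largest chain. As $K\to\infty$, its mean converges to the corresponding mean for the intensity $5m^2$. As $p\to\infty$, the latter tends to $\lambda(5m^2)$.

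We fix $K\ge12$, divisible by $4$, such that
\begin{equation}\label{cell}
\ell(m^2\pi_K)>4.4\,m .
\end{equation}

\medskip
{\bf Step 2.} Let $w_1\le1/4$ and $w_{j+1}\le w_j/4$ be reciprocals of integers, to be chosen below. Put $\delta_j=w_j/K$ and use the coordinates $t=(x_1+x_2)/2$, $z=x_2-x_1$. Define
\[
S_j=\{x\in Q:\ w_j\le z\le2w_j\},\qquad
E_j=\{x\in S_j:\ t\in[0,\delta_j/2]+\delta_j\mathbb Z\},
\]
\[
\sigma_p=\one_Q+8\sum_{j\le p}\one_{E_j},\qquad\sigma=\one_Q+8\sum_{j\ge1}\one_{E_j}.
\]

We show that $J(\sqrt{\sigma_p})\le2$. Let $\gamma\in\cC$. Let $A_j$ be the union of those intervals $[i\delta_j,(i+1)\delta_j]\subset[0,1]$ during which $\gamma$ meets $S_j$. Along $\gamma$ the coordinate $z$ has speed at most $2$. If $A_j$ and $A_l$ had a common point for some $j<l$, then $z$ would pass from $S_j$ to $S_l$ with a change of at most $4\delta_j<w_j/2$. This is impossible, because $w_j-2w_l\ge w_j/2$. So the sets $A_j$ are disjoint.

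The time spent by $\gamma$ in $E_j$ is at most $|A_j|/2$. Since $\sigma_p$ is upper semicontinuous and $\sqrt{\gamma_1'\gamma_2'}\le1$, we get
\[
I(\sqrt{\sigma_p^+},\gamma)\le1+2\sum_j|A_j|/2\le2 .
\]

\medskip
{\bf Step 3.} We choose the widths. The set $E_j$ has area at most $w_j$. It consists of at most $K/w_j$ convex pieces, each of perimeter at most $Cw_j$. Hence
\[
\|\one_{E_j}(\cdot+h)-\one_{E_j}\|_{L^1}\le C\min\{K|h|,w_j\}.
\]
Summing over $j$, we find a constant $C_K$, independent of the widths, such that
\begin{equation}\label{modulus}
\|\sigma(\cdot+h)-\sigma\|_{L^1}\le C_K(p+1)|h|\quad\mbox{if }w_{p+1}\le|h|<w_p .
\end{equation}
We require $w_p$ to be so small that $\omega(r)\ge C_K(p+1)r$ for $0<r\le w_p$. Once $w_1,\dots,w_p$ are chosen, Step 2 and Proposition~\ref{poisson} give $N_p\ge p$ with $\ell(N_p\sigma_p)\le4.1\sqrt{N_p}$. We then require also $w_{p+1}\le1/N_p$. By (\ref{sub}),
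\[
\ell(N_p\sigma)\le4.1\sqrt{N_p}+8N_p\sum_{j>p}w_j\le4.1\sqrt{N_p}+11 .
\]
Therefore $\liminf_NN^{-1/2}\ell(N\sigma)\le4.1$.

\medskip
{\bf Step 4.} Fix $j$, and put $a=w_j/2$ and $N=m^2/a^2$. The squares
\[
[ia,(i+1)a]\times[(i+3)a,(i+4)a],\qquad0\le i\le1/a-4,
\]
lie in $S_j$ and form an increasing sequence. At their lower left corners $t=(2i+3)K\delta_j/4$, which is a multiple of $\delta_j$. So on each of them the intensity $N\sigma$, rescaled to the unit square, is $m^2\pi_K$. By (\ref{super}) and (\ref{cell}),
\[
\ell(N\sigma)\ge4.4\,m\,(1/a-3)=4.4\,(1-3a)\sqrt N .
\]
Therefore $\limsup_NN^{-1/2}\ell(N\sigma)\ge4.4$.

Finally let $\rho=\sigma/\int\sigma$. Since $\int\sigma\ge1$, the required modulus follows from (\ref{modulus}). By (\ref{sub}), changing $N$ by a bounded amount changes $\ell(N\sigma)$ by a bounded amount. So $n^{-1/2}\ell(n\rho)$ is a bounded sequence with no limit, and Lemma~\ref{transfer} concludes the proof. \eop

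\begin{Corollary}\label{iff}
Let $\omega$ be a concave nondecreasing function with $\omega(0+)=0$. The sequence $L_n/\sqrt n$ converges almost surely for every density satisfying $\|\rho(\cdot+h)-\rho\|_{L^1}=O(\omega(|h|))$ if and only if $\omega(r)=O(r)$ as $r\to0+$.
\end{Corollary}

\pf If $\omega(r)=O(r)$, then $\rho\in BV_Q$ and Theorem~\ref{main} applies. Otherwise $\omega(r)/r\to\infty$ by concavity, and Theorem~\ref{counter} applies. \eop

\begin{Remark}{\rm
The set $\bigcup_jE_j$ differs from its interior and from its closure by null sets. So the density of Theorem~\ref{counter} has both a lower and an upper semicontinuous representative. Taking $\omega(r)=r\log(1/r)$ for small $r$, we see that it can belong to $W^{s,1}$ for every $s<1$.}
\end{Remark}

\section{The case of a divergent density}

In this section the density is so large near a curve that the longest chain gains most of its length at microscopic distance from that curve. The limit is then described by a cell problem, similar to the one for a reinforced diagonal in \cite[Basu, Sidoravicius and Sly]{BSS}.

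Let $q\ge0$ be locally integrable on $\R$ and tend to zero at infinity. Define
\[
\ell_m(q)=\ell\big(q(x_1-x_2)\one_{[0,m]^2}\big),\qquad
\kappa(q)=\lim_{m\to\infty}\frac{\ell_m(q)}m=\sup_{m>0}\frac{\ell_m(q)}m .
\]
The limit exists and equals the supremum, because $\ell_m(q)$ is superadditive in $m$ by (\ref{super}). In particular $\kappa(q)>0$ unless $q=0$ almost everywhere. By (\ref{sub}), (\ref{ulam}) and a change of scale, for all $K\ge0$ and $a>0$,
\begin{equation}\label{kappa}
\kappa(q)\le\int_{-K}^Kq+2\sup_{|z|>K}\sqrt{q(z)},\qquad\kappa(a^2q(a\,\cdot))=a\,\kappa(q).
\end{equation}
Thus $\kappa(q)$ is finite.

\begin{Lemma}\label{twoscale}
Let $T>0$ and let $M\to\infty$ along a sequence. Let $\sigma_M$ vanish outside $[0,TM]^2$ and satisfy $0\le\sigma_M(x)\le H(x_1-x_2)$, where $H$ is locally integrable and tends to zero at infinity. Suppose that for almost every $t\in\,]0,T[$
\[
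\sigma_M(Mt+x_1,Mt+x_2)\to q_t(x_1-x_2)\quad\mbox{for a.e. }x\in\R^2 .
\]
Then $M^{-1}\ell(\sigma_M)\to\int_0^T\kappa(q_t)\,dt$.
\end{Lemma}

\pf Fix $m,K>0$. For $s\in[0,m[$ consider the squares $[s+im,s+(i+1)m]^2$, $i\in\mathbb Z$. Let $A_M(s)$ be the sum, over these squares, of the values of $\ell$ on the restrictions of $\sigma_M$. By (\ref{super}), $A_M(s)\le\ell(\sigma_M)$.

If $x$ lies in none of the squares, then a point of $s+m\mathbb Z$ lies between $x_1$ and $x_2$. So the mass of $\sigma_M$ on the part of $\{|x_1-x_2|\le K\}$ outside the squares is at most $(TM/m+1)C_K$, where $C_K=\int_{-K}^K|z|H(z)\,dz$. On $\{|x_1-x_2|>K\}$ we have $\sigma_M\le H_K:=\sup_{|z|>K}H(z)$. By (\ref{sub}) and (\ref{ulam}),
\begin{equation}\label{sandwich}
A_M(s)\le\ell(\sigma_M)\le A_M(s)+(TM/m+1)C_K+2TM\sqrt{H_K}.
\end{equation}
On the other hand,
\[
\frac1{Mm}\int_0^mA_M(s)\,ds=\frac1m\int_{-m/M}^T\ell\big(\sigma_M\one_{[Mt,Mt+m]^2}\big)\,dt .
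\]
The integrand is at most $\ell_m(H)$. By dominated convergence and (\ref{sub}), it tends to $\ell_m(q_t)$ for almost every $t\in\,]0,T[$. Moreover $\ell_m(q_t)/m\to\kappa(q_t)$, with the bound $\kappa(H)$. We average (\ref{sandwich}) over $s$, divide by $M$, and let $M$, then $m$, and finally $K$ tend to infinity. \eop

For $-1<\alpha<0$ put $\kappa_\alpha=\kappa(|z|^\alpha)$. This constant is positive and finite.

\begin{Theorem}\label{curve}
Let $\phi$ be a $C^1$ bijection of $[0,1]$ with $\phi'>0$. Assume that
\[
\rho(x)=g(x)\,|x_2-\phi(x_1)|^\alpha,\qquad-1<\alpha<0,
\]
where $g\ge0$ is continuous on $Q$. Then, almost surely and in $L^1$,
\[
\lim_{n\to\infty}\frac{L_n}{n^{1/(2+\alpha)}}=\kappa_\alpha\int_0^1\big(g(t,\phi(t))\,\phi'(t)^{1+\alpha}\big)^{1/(2+\alpha)}dt .
\]
\end{Theorem}

\pf The map $(x_1,x_2)\mapsto(x_1,\phi^{-1}(x_2))$ preserves chains. It transforms $\rho$ into $\tilde g(x)|x_1-x_2|^\alpha$, where $\tilde g$ is continuous and $\tilde g(t,t)=g(t,\phi(t))\phi'(t)^{1+\alpha}$.

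Put $M=n^{1/(2+\alpha)}$. After a dilation by the factor $M$, the intensity of $n$ times this density becomes
\[
\sigma_M(x)=\tilde g(x/M)\,|x_1-x_2|^\alpha\quad\mbox{on }[0,M]^2 .
\]
Lemma~\ref{twoscale} applies with $T=1$ and $q_t(z)=\tilde g(t,t)|z|^\alpha$. By (\ref{kappa}), $\kappa(q_t)=\kappa_\alpha\,\tilde g(t,t)^{1/(2+\alpha)}$. The conclusion follows from Lemma~\ref{transfer}. \eop

\begin{Remark}{\rm
Two-sided bounds $\rho\asymp|x_1-x_2|^\alpha$ are not enough for a limit to exist. Let $\rho=c\,G(|x_1-x_2|)|x_1-x_2|^\alpha$, where $G\colon\,]0,1]\to[1,2]$ is continuous. Suppose that on $[r_j/j,\,jr_j]$ it equals $1$ for odd $j$ and $2$ for even $j$, with $r_j\to0$ fast enough. Lemma~\ref{twoscale}, applied along $M\sim1/r_j$, gives the two different limits $\kappa_\alpha c^{1/(2+\alpha)}$ and $\kappa_\alpha(2c)^{1/(2+\alpha)}$.}
\end{Remark}

We consider now a divergence in a cusp. Up to the symmetry $x\mapsto(1,1)-x$, the example of \cite{Du} corresponds to a profile $\psi$ proportional to $e^{-c|z|}$.

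\begin{Theorem}\label{cusp}
Let $b>2$. Let $\psi\not\equiv0$ be continuous on $\R$, with $0\le\psi(z)\le C(1+|z|)^{-2}$. Assume that
\[
\rho(x)=\frac{g(x)}{(x_1+x_2)^b}\;\psi\Big(\frac{x_1-x_2}{(x_1+x_2)^b}\Big),
\]
where $g\ge0$ is bounded and $g(x)\to1$ as $x\to0$. Then, almost surely and in $L^1$,
\[
\lim_{n\to\infty}\frac{L_n}{n^{1-1/b}}=\frac12\int_0^\infty s^{-b}\,\kappa(s^b\psi)\,ds ,
\]
and this limit is positive and finite.
\end{Theorem}

\pf Put $M=n^{1-1/b}$. After a dilation by the factor $n$, the intensity $n\rho$ becomes
\[
\sigma(x)=g(x/n)\,s^{-b}\,\psi\big((x_1-x_2)s^{-b}\big),\qquad s=(x_1+x_2)/M,
\]
on $[0,n]^2$. Fix $0<\tau<T$ and split $\sigma$ into three parts.

The part where $s\le2\tau$ has mass at most $C\tau M$, since $\psi$ is integrable.

Consider next the part outside $[0,TM]^2$. On $[0,2^{j+1}TM]^2\setminus[0,2^jTM]^2$ we have $\sigma\le C(2^jT)^{-b}$. By (\ref{sub}) and (\ref{ulam}), the value of $\ell$ on this part is at most
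\[
CM\sum_{j\ge0}(2^jT)^{1-b/2}\le CMT^{1-b/2}.
\]

The remaining part lies in $[0,TM]^2$ and has $2\tau<s\le2T$. It is bounded by $C(1+|x_1-x_2|)^{-2}$, with a constant depending on $\tau$ and $T$. Since $M/n\to0$, Lemma~\ref{twoscale} applies to it, with $q_t=0$ for $t<\tau$ and
\[
q_t(z)=(2t)^{-b}\,\psi\big((2t)^{-b}z\big)\quad\mbox{for }\tau<t<T .
\]
By (\ref{kappa}), for $s=2t$ in this range,
\[
\kappa(q_t)=s^{-b}\kappa(s^b\psi)\le C\min\{1,s^{-b/2}\}.
\]
The function $s^{-b}\kappa(s^b\psi)$ is therefore integrable on $]0,\infty[$, and it is positive. We let $n\to\infty$, and then $\tau\to0+$ and $T\to\infty$. By (\ref{sub}), $M^{-1}\ell(n\rho)$ converges to the stated integral. Lemma~\ref{transfer} concludes the proof. \eop

\end{document}
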